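\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fatD}{\langle\nabla\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering below energy]{A short proof of global existence and scattering for rough solutions of the cubic Schr\"odinger equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani, Takaoka and Tao that the defocusing cubic Schr\"odinger equation is globally well-posed and scatters in $H^s(\R^3)$ for $s>\frac45$. In place of the $I$-method, we bound the energies of the ordinary frequency truncations of the solution by descending induction on the truncation frequency. The inductive step combines the interaction Morawetz inequality, which we reprove, with a Strichartz estimate for the difference of two translates of the solution.
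\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper concerns the Cauchy problem
\begin{align}
i\partial_t\phi+\Delta\phi&=F(\phi):=|\phi|^2\phi,\qquad x\in\R^3,\ t\in\R,\label{nls}\\
\phi(0)&=\phi_0\in H^s(\R^3).\label{data}
\end{align}
A \emph{solution} on an interval $J$ will be a function $\phi\in C(J;H^{3/4})$ that satisfies \eqref{nls} in the sense of distributions, or equivalently satisfies Duhamel's formula. This makes sense because $H^{3/4}\subset L^4$.

The problem is locally well-posed for $s>\frac12$ \cite{CW}. From the classical theory we need only the following fact \cite{GV79,Caz}. If $\phi_0\in\bigcap_kH^k$, there is a global solution that belongs to $C^1(\R;H^k)$ for every $k$ and conserves both $\|\phi(t)\|_{L^2}$ and the energy
\[
E(\phi(t))=\int_{\R^3}\tfrac12|\nabla\phi(t)|^2+\tfrac14|\phi(t)|^4\,dx .
\]
We call these solutions \emph{smooth}.

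A global solution has \emph{asymptotic states} $\phi^\pm\in H^s$ if
\begin{equation}\label{states}
\lim_{t\to\pm\infty}\|\phi(t)-e^{it\Delta}\phi^\pm\|_{H^s}=0 .
\end{equation}
The \emph{wave operator} $\Omega^\pm$ exists if each $\phi^\pm\in H^s$ is the asymptotic state of exactly one solution in $C(\R;H^s)$, and then $\Omega^\pm\phi^\pm:=\phi(0)$. \emph{Asymptotic completeness} means that $\Omega^\pm$ maps onto $H^s$.

We give a new proof of the main theorem of \cite{CKSTT04}.

\begin{theorem}\label{main}
Let $s>\frac45$. For each $\phi_0\in H^s(\R^3)$, the problem \eqref{nls}--\eqref{data} has a solution $\phi\in C(\R;H^s)$, and it is unique in $C(J;H^s)$ on every interval $J\ni0$. The map $\phi_0\mapsto\phi$ is Lipschitz from bounded subsets of $H^s$ into $L^\infty(\R;H^s)$. The wave operators $\Omega^\pm$ exist on all of $H^s$, and asymptotic completeness holds.
\end{theorem}

We now place the argument among earlier ones. Ginibre and Velo \cite{GV85} proved scattering in $H^1$. Bourgain \cite{Bo} obtained global solutions for $s>\frac{11}{13}$, and scattering for radial data when $s>\frac57$. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>\frac56$ for global existence with the $I$-method \cite{CKSTT02}, and then proved Theorem \ref{main} by combining that method with their interaction Morawetz inequality \cite{CKSTT04}. The threshold was lowered to $\frac57$ by Dodson \cite{Do13}, to $\frac{49}{74}$ by Su \cite{Su}, and recently to $\frac12$ by Su and Zhao \cite{SZ}. General power nonlinearities are treated by Vi\c{s}an and Zhang \cite{VZ} and by Ma, Miao, Song and Zheng \cite{MMSZ}. We do not improve the range of $s$. What is new here is the proof.

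The proofs of scattering in \cite{CKSTT04,Do13,Su,SZ,VZ,MMSZ} all follow the energy of $I\phi$, where $I\colon H^s\to H^1$ is a smoothing operator of order $1-s$. This calls for a local theory and a product rule adapted to $I$, a rescaling, and a continuity argument in time. Above all it calls for an estimate of the commutator $IF(\phi)-F(I\phi)$ across all frequencies. In \cite{CKSTT04} that estimate is a case analysis of frequency interactions based on the Coifman--Meyer theorem.

We use none of these steps. Let $P_{\le N}$ be the usual smooth cutoff to frequencies $|\xi|\lesssim N$. We show that
\begin{equation}\label{goal}
\sup_{t\in\R}E(P_{\le N}\phi(t))\le AN^{2-2s}
\end{equation}
for all dyadic $N\ge N_0$, where $A$ and $N_0$ depend only on $s$ and $\|\phi_0\|_{H^s}$. For a smooth solution and $s<1$, energy conservation gives \eqref{goal} when $N$ is very large, and we descend from there one frequency at a time. Two features make the step from $2N$ to $N$ short.
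\begin{itemize}
\item The commutator is needed at the single scale $N$. There it is an explicit average of terms that are at least quadratic in the increments $\phi(x-h)-P_{\le N}\phi(x)$, and H\"older's inequality is enough to estimate it.
\item Translates of $\phi$ are again solutions. So the increments are controlled by the standard $L^2$ estimate for the difference of two solutions, in which no derivative falls on $F$.
\end{itemize}

Several ideas are borrowed. The plan of weighing an almost conserved energy against the interaction Morawetz bound is that of \cite{CKSTT04}. The commutator identity \eqref{commutator} is the cubic analogue of the one used by Constantin, E and Titi \cite{CET} for Onsager's conjecture. The closest earlier use of it is in \cite{MMSZ}, where $I$ is written as a series of heat operators and the identity is applied to each term, within the $I$-method. Finite differences have long been used in the local theory \cite{CW}. Induction on frequency is used for spacetime norms by Dodson \cite{Do12} and by Su and Zhao \cite{SZ}; here it is applied to the energy itself.

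Section 2 contains a complete proof of the interaction Morawetz inequality. Section 3 proves the inductive step. Section 4 carries out the induction and deduces Theorem \ref{main} by standard arguments.

We end the introduction with notation and the estimates that we quote. We write $\|f\|_p$ for the norm of $L^p(\R^3)$, and $X\lesssim Y$ for $X\le CY$. Dyadic numbers are $1,2,4,\dots$. Fix a radial function $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The operator $P_{\le N}$ has symbol $\chi(\xi/N)$. It is convolution with $K_N(x)=N^3K(Nx)$, where $K$ is a real Schwartz function of integral $1$. On a time interval $J$ we set
\begin{gather*}
\|u\|_{S^s(J)}=\|\fatD^su\|_{L^\infty_tL^2_x}+\|\fatD^su\|_{L^2_tL^6_x},\\
\|G\|_{\cN^s(J)}=\|\fatD^sG\|_{L^{8/5}_tL^{4/3}_x},\qquad
\|u\|_{Z(J)}=\|u\|_{L^8_tL^4_x},
\end{gather*}
where $\fatD=(1-\Delta)^{1/2}$. By interpolation, the $S^0$ norm controls the norms of $L^{8/3}_tL^4_x$ and $L^8_tL^{12/5}_x$.

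\begin{proposition}[Strichartz estimates \cite{KT}]\label{strichartz}
Let $t_0$ be a point or a possibly infinite endpoint of $J$, and let $f\in H^s$ and $G\in\cN^s(J)$. Then
\[
w(t)=e^{it\Delta}f-i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau
\]
belongs to $C(J;H^s)$, and $\|w\|_{S^s(J)}\lesssim\|f\|_{H^s}+\|G\|_{\cN^s(J)}$ with an absolute constant.
\end{proposition}

We also use the inequalities of Sobolev, Bernstein and Hardy. The fractional Leibniz rule is needed only in the routine last part of Section 4, where it is stated.

\section{The interaction potential and the spacetime $L^4$ bound}

The following inequality is due to \cite{CKSTT04}. We derive it from a virial identity for the tensor product $\phi(x)\phi(y)$, an approach usually attributed to A.~Hassell; see \cite{CGT}.

\begin{proposition}\label{morawetz}
Every smooth solution satisfies
\begin{equation}\label{L4}
\int_\R\|\phi(t)\|_4^4\,dt\lesssim\|\phi_0\|_2^2\,\sup_{t\in\R}\|\phi(t)\|_{\dot H^{1/2}}^2 .
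\end{equation}
\end{proposition}

\begin{proof}
Put $\rho=|\phi|^2$. The function $U(t,x,y)=\phi(t,x)\phi(t,y)$ solves $i\partial_tU+\Delta U=VU$ on $\R^6$, with the real potential $V=\rho(x)+\rho(y)$. Differentiating and using this equation gives
\begin{equation}\label{momentum}
\partial_t\im(\overline U\partial_jU)=\tfrac12\partial_j\Delta|U|^2-2\partial_k\re(\partial_j\overline U\,\partial_kU)-|U|^2\partial_jV ,
\end{equation}
where repeated indices are summed from $1$ to $6$.

For $\varepsilon>0$ and $z\in\R^3$ let $b(z)=(\varepsilon^2+|z|^2)^{1/2}$. Direct computation shows that
\[
|\nabla b|\le1,\qquad 0\le\nabla^2b\le|z|^{-1}\mathrm{Id},\qquad-\Delta^2b=15\varepsilon^4b^{-7}.
\]
The last function is $8\pi$ times an approximate identity as $\varepsilon\to0$. Set $a(x,y)=b(x-y)$ and define the interaction potential
\begin{align*}
\cM(t)&=\int_{\R^6}\nabla a\cdot\im(\overline U\nabla U)\\
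&=2\int_{\R^3}\rho(y)\,\im\int_{\R^3}\overline{\phi(x)}\,\nabla b(x-y)\cdot\nabla\phi(x)\,dx\,dy .
\end{align*}

We first bound $\cM$. Multiplication by a component of $\nabla b(\cdot-y)$ is bounded on $L^2$, and by Hardy's inequality it is bounded on $\dot H^1$, uniformly in $y$ and $\varepsilon$. By interpolation it is uniformly bounded on $\dot H^{1/2}$. Since $\|\nabla\phi\|_{\dot H^{-1/2}}=\|\phi\|_{\dot H^{1/2}}$, duality and mass conservation give
\begin{equation}\label{Mbound}
|\cM(t)|\lesssim\|\phi_0\|_2^2\,\|\phi(t)\|_{\dot H^{1/2}}^2 .
\end{equation}

Next we differentiate $\cM$. All derivatives of $a$ of positive order are bounded, and $U\in C^1(\R;H^k(\R^6))$ for all $k$. So we may insert \eqref{momentum} and integrate by parts:
\[
\cM'(t)=-\frac12\int(\Delta^2a)|U|^2+2\re\int(\partial_j\partial_ka)\,\partial_j\overline U\,\partial_kU-\int|U|^2\,\nabla a\cdot\nabla V .
\]
The second term is nonnegative because $a$ is convex. By symmetry in $x$ and $y$, the third term, with its sign, equals
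\[
-2\iint\rho(x)\rho(y)\,\nabla b(x-y)\cdot\nabla\rho(x)\,dx\,dy=\iint\Delta b(x-y)\,\rho(x)^2\rho(y)\,dx\,dy\ge0 .
\]
Since $\Delta^2a=4(\Delta^2b)(x-y)$, we conclude that
\[
\cM'(t)\ge2\iint(-\Delta^2b)(x-y)\,\rho(x)\rho(y)\,dx\,dy .
\]
The right side is nonnegative and tends to $16\pi\|\phi(t)\|_4^4$ as $\varepsilon\to0$. Integrating in time and using \eqref{Mbound} and Fatou's lemma proves \eqref{L4}.
\end{proof}

\section{Almost Conservation Law}

The next proposition is the inductive step. It says that control of the truncated energies above $N$ bounds the total variation, over all time, of the truncated energy at $N$.

\begin{proposition}[Almost conservation law]\label{acl}
Let $\frac34<s<1$ and $A\ge1$, and let $N$ be dyadic. Suppose that $\phi$ is a smooth solution with $\|\phi_0\|_2\le A$ and
\begin{equation}\label{hyp}
\sup_{t\in\R}E(P_{\le M}\phi(t))\le AM^{2-2s}\qquad\text{for all dyadic }M>N .
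\end{equation}
Then, with a constant $C_0$ depending only on $s$ and $A$,
\begin{align}
\|\phi\|_{Z(\R)}^8&\le C_0N^{3-3s},\label{Zbound}\\
\int_\R\Big|\frac{d}{dt}E(P_{\le N}\phi(t))\Big|\,dt&\le C_0N^{6-7s}.\label{increment}
\end{align}
\end{proposition}

Observe that $N^{6-7s}=N^{4-5s}\cdot N^{2-2s}$. For large $N$, the variation is therefore small compared with the bound \eqref{goal} exactly when $s>\frac45$.

The proof uses the following form of the usual difference estimate. The uniqueness statement is Kato's \cite{Ka}.

\begin{lemma}\label{difference}
Let $\phi$ and $\psi$ be solutions on $J$ with finite $Z(J)$ norms. Then
\begin{equation}\label{diff}
\|\phi-\psi\|_{L^2_tL^6_x}^2\lesssim\big(1+\|\phi\|_{Z(J)}^8+\|\psi\|_{Z(J)}^8\big)\,\|\phi-\psi\|_{L^\infty_tL^2_x}^2
\end{equation}
on $J$, with an absolute constant. If $\phi$ and $\psi$ agree at one time, they agree on $J$.
\end{lemma}

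\begin{proof}
We may assume that $J$ is compact. Then $F(\phi)$ and $F(\psi)$ lie in $C(J;L^{4/3})$, so $w=\phi-\psi$ has finite $S^0(J)$ norm by Proposition \ref{strichartz}. We have
\[
|F(\phi)-F(\psi)|\lesssim(|\phi|^2+|\psi|^2)|w| .
\]
Apply Proposition \ref{strichartz} and H\"older's inequality, placing $w$ in $L^{8/3}_tL^4_x$. For any interval $J'\subset J$ and any $t'\in J'$ this gives
\[
\|w\|_{S^0(J')}\lesssim\|w(t')\|_2+\big(\|\phi\|_{Z(J')}^2+\|\psi\|_{Z(J')}^2\big)\|w\|_{S^0(J')} .
\]
Cut $J$ into $O(1+\|\phi\|_{Z(J)}^8+\|\psi\|_{Z(J)}^8)$ closed intervals on which both $Z$ norms are below a small absolute constant. On each of them the last term can be absorbed, and $\|w\|_{S^0(J')}\lesssim\|w(t')\|_2$. Squaring and summing gives \eqref{diff}. If $w$ vanishes at one time, the same bound shows that it vanishes on each interval in turn.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acl}]
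Write $v=P_{\le N}\phi$. Implicit constants may depend on $s$ and $A$, and all spacetime norms are taken over $\R\times\R^3$.

\smallskip
\noindent\textbf{Step 1: The size of $\phi$.}
Since $v=P_{\le N}P_{\le2N}\phi$, the hypothesis \eqref{hyp} with $M=2N$ gives $E(v)\lesssim N^{2-2s}$. Hence at every time
\begin{equation}\label{low}
\|v\|_6\lesssim\|\nabla v\|_2\lesssim N^{1-s},\qquad\|v\|_4^4\lesssim N^{2-2s}.
\end{equation}
For dyadic $M>N$, the same hypothesis gives
\[
\int_{M/2<|\xi|\le M}|\hat\phi|^2\,d\xi\lesssim M^{-2}\|\nabla P_{\le M}\phi\|_2^2\lesssim M^{-2s}.
\]
The Fourier transform of $\phi-v$ vanishes for $|\xi|\le N$ and is dominated by $|\hat\phi|$. Summing a geometric series, we get
\begin{equation}\label{high}
\|\phi-v\|_{\dot H^\theta}\lesssim N^{\theta-s},\qquad0\le\theta\le\tfrac34 .
\end{equation}
Combine \eqref{low} and \eqref{high} with mass conservation and the embedding $\dot H^{3/4}\subset L^4$:
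\begin{align}
\|\phi\|_{\dot H^{1/2}}^2&\lesssim\|v\|_2\|\nabla v\|_2+N^{1-2s}\lesssim N^{1-s},\notag\\
\|\phi\|_4^4&\lesssim N^{2-2s}+N^{3-4s}\lesssim N^{2-2s}.\label{potential}
\end{align}
Proposition \ref{morawetz} now yields
\[
\|\phi\|_{Z(\R)}^8\le\sup_t\|\phi(t)\|_4^4\int_\R\|\phi(t)\|_4^4\,dt\lesssim N^{2-2s}N^{1-s},
\]
which is \eqref{Zbound}.

\smallskip
\noindent\textbf{Step 2: The size of the increments.}
For $h\in\R^3$ let $\phi_h(t,x)=\phi(t,x-h)$. By \eqref{low} and \eqref{high}, at every time
\[
\|\phi_h-\phi_{h'}\|_2\le|h-h'|\,\|\nabla v\|_2+2\|\phi-v\|_2\lesssim(1+N|h-h'|)N^{-s}.
\]
Both $\phi_h$ and $\phi_{h'}$ are solutions satisfying \eqref{Zbound}, so Lemma \ref{difference} gives
\[
\|\phi_h-\phi_{h'}\|_{L^2_tL^6_x}^2\lesssim(1+N|h-h'|)^2N^{3-5s}.
\]
Now set
\[
w_h=\phi_h-v=\int K_N(h')\,(\phi_h-\phi_{h'})\,dh' .
\]
Since $K$ is a Schwartz function, Minkowski's inequality gives
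\begin{equation}\label{wbounds}
\|w_h\|_{L^\infty_tL^2_x}\lesssim(1+N|h|)N^{-s},\qquad
\|w_h\|_{L^2_tL^6_x}^2\lesssim(1+N|h|)^2N^{3-5s}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The energy flux.}
The truncation solves $iv_t+\Delta v=P_{\le N}F(\phi)$. Since $\re(\overline{v_t}\,iv_t)=0$,
\begin{equation}\label{flux}
\frac{d}{dt}E(v)=\re\int\overline{v_t}\,\big(F(v)-\Delta v\big)\,dx=\re\int\overline{v_t}\,\big(F(v)-P_{\le N}F(\phi)\big)\,dx .
\end{equation}
Write $P_{\le N}F(\phi)=\int K_N(h)F(v+w_h)\,dh$ and expand the cubic. The terms linear in $w_h$ or $\overline{w_h}$ drop out, because $K_N$ is real and $\int K_N(h)w_h\,dh=0$. What remains is
\begin{equation}\label{commutator}
P_{\le N}F(\phi)-F(v)=\int K_N(h)\,\big(\overline v\,w_h^2+2v|w_h|^2+|w_h|^2w_h\big)\,dh .
\end{equation}
Inserting this in \eqref{flux} and using H\"older's inequality in $x$, we find
\begin{equation}\label{holder}
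\Big|\frac{d}{dt}E(v)\Big|\lesssim\int|K_N(h)|\,\big(\|v_t\|_2\|v\|_6+\|v_t\|_6\|w_h\|_2\big)\,\|w_h\|_6^2\,dh .
\end{equation}

It remains to bound $v_t$, which has frequencies $|\xi|\le2N$. By the equation, Bernstein's inequality, \eqref{low} and \eqref{potential},
\[
\|v_t\|_2\lesssim N\|\nabla v\|_2+N^{3/4}\|F(\phi)\|_{4/3}\lesssim N^{2-s}+N^{\frac34+\frac32(1-s)}\lesssim N^{2-s}.
\]
Hence also $\|v_t\|_6\lesssim N\|v_t\|_2\lesssim N^{3-s}$. By \eqref{low} and \eqref{wbounds}, the sum in parentheses in \eqref{holder} is then $O((1+N|h|)N^{3-2s})$ at every time. Integrate \eqref{holder} in $t$ and use the second bound in \eqref{wbounds}:
\[
\int_\R\Big|\frac{d}{dt}E(v)\Big|\,dt\lesssim N^{3-2s}N^{3-5s}\int|K_N(h)|(1+N|h|)^3\,dh\lesssim N^{6-7s}.
\]
This is \eqref{increment}.
\end{proof}

\section{Proof of Main Theorem}

Descending induction turns Proposition \ref{acl} into an unconditional spacetime bound.

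\begin{proposition}\label{global}
Let $s>\frac45$ and $R>0$. Every smooth solution with $\|\phi_0\|_{H^s}\le R$ satisfies $\|\phi\|_{Z(\R)}\le C(s,R)$.
\end{proposition}

\begin{proof}
Lowering $s$ if necessary, we may assume that $\frac45<s<1$. We have $\|\nabla P_{\le M}\phi_0\|_2\le(2M)^{1-s}R$ and $\|P_{\le M}\phi_0\|_4\lesssim R$. So there is $A=A(s,R)\ge\max(1,R)$ such that
\[
E(P_{\le M}\phi_0)\le\tfrac12AM^{2-2s}\qquad\text{for all dyadic }M .
\]
Call a dyadic number $M$ \emph{good} if $\sup_{t\in\R}E(P_{\le M}\phi(t))\le AM^{2-2s}$. All sufficiently large $M$ are good, because $s<1$ and
\[
E(P_{\le M}\phi(t))\lesssim E(\phi(t))=E(\phi_0)<\infty .
\]

Let $C_0$ be the constant of Proposition \ref{acl}. Since $s>\frac45$, there is a dyadic $N_0=N_0(s,R)$ with $C_0N_0^{4-5s}\le\frac12A$. If $N\ge N_0$ and all $M>N$ are good, then \eqref{increment} gives
\[
\sup_{t\in\R}E(P_{\le N}\phi(t))\le\big(\tfrac12A+C_0N^{4-5s}\big)N^{2-2s}\le AN^{2-2s},
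\]
so $N$ is good too. By descending induction, every dyadic $N\ge N_0$ is good. We may therefore apply \eqref{Zbound} with $N=N_0$, and this is the required bound.
\end{proof}

\noindent\textbf{Remark.} The energy $E(\phi_0)$ determines where the descent starts. It enters none of the constants, so Proposition \ref{global} survives approximation of rough data by smooth data.

\medskip
The rest of the proof of Theorem \ref{main} is the standard passage from a spacetime bound to scattering, as in \cite{Caz,CKSTT04}. Fix any $s>\frac45$ and put
\[
\|u\|_{Y(J)}=\|u\|_{Z(J)}+\|\fatD^su\|_{L^{8/3}_tL^4_x}.
\]
The embedding $W^{1/2,12/5}\subset L^4$ shows that $\|u\|_{Y(J)}\lesssim\|u\|_{S^s(J)}$. The fractional Leibniz rule \cite{KP,GO} states that
\[
\|\fatD^s(fg)\|_p\lesssim\|\fatD^sf\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|\fatD^sg\|_{q_2}
\]
when $s>0$, all exponents lie in $(1,\infty)$, and $\frac1p=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}$. Apply it twice, with each factor of the cubic term in $L^4_x$, and then use H\"older's inequality in time. This gives
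\begin{align}
\|F(u)\|_{\cN^s(J)}&\lesssim\|u\|_{Z(J)}^2\|u\|_{Y(J)},\label{tame}\\
\|F(u)-F(\tilde u)\|_{\cN^s(J)}&\lesssim\big(\|u\|_{Y(J)}+\|\tilde u\|_{Y(J)}\big)^2\|u-\tilde u\|_{Y(J)}.\label{lip}
\end{align}

\smallskip
\noindent\textbf{Global well-posedness.}
Let $\phi,\psi$ be smooth solutions whose data have $H^s$ norm at most $R$. By Proposition \ref{global}, we can cut $\R$ into at most $C(s,R)$ intervals on which the $Z$ norm of $\phi$ is small. On a compact subinterval $J$ of one of these, Proposition \ref{strichartz} and \eqref{tame} give $\|\phi\|_{S^s(J)}\lesssim\|\phi(t')\|_{H^s}$ for any $t'\in J$. Iterating from $t=0$, we obtain
\begin{equation}\label{Sbound}
\|\phi\|_{S^s(\R)}\le C(s,R),
\end{equation}
and likewise for $\psi$. Hence we can also cut $\R$ into at most $C(s,R)$ intervals on which the $Y$ norms of both solutions are small. The same iteration, with \eqref{lip} in place of \eqref{tame}, gives
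\begin{equation}\label{Slip}
\|\phi-\psi\|_{S^s(\R)}\le C(s,R)\,\|\phi_0-\psi_0\|_{H^s}.
\end{equation}

Now let $\phi_0\in H^s$ be arbitrary. By \eqref{Slip}, the smooth solutions with data $P_{\le N}\phi_0$ converge in $S^s(\R)$ as $N\to\infty$. The limit lies in $C(\R;H^s)$ and satisfies Duhamel's formula by \eqref{lip}. The bounds \eqref{Sbound} and \eqref{Slip} pass to the limit, which proves existence and Lipschitz dependence. Every solution has finite $Z$ norm on compact intervals, so uniqueness follows from Lemma \ref{difference}.

\smallskip
\noindent\textbf{Asymptotic states.}
The symmetry $\phi(t)\mapsto\overline{\phi(-t)}$ lets us consider only $t\to+\infty$. By \eqref{Sbound}, the norm $\|\phi\|_{Y(\R)}$ is finite. Both time exponents in $Y$ are finite, so $\|\phi\|_{Y([t,\infty))}\to0$ as $t\to\infty$. For $t<t'$, Proposition \ref{strichartz} and \eqref{tame} give
\[
\|e^{-it'\Delta}\phi(t')-e^{-it\Delta}\phi(t)\|_{H^s}\lesssim\|\phi\|_{Y([t,\infty))}^3 .
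\]
Thus $e^{-it\Delta}\phi(t)$ has a limit $\phi^+$ in $H^s$, which is \eqref{states}. Letting $t'\to\infty$ in Duhamel's formula shows that
\begin{equation}\label{final}
\phi(t)=e^{it\Delta}\phi^++i\int_t^\infty e^{i(t-\tau)\Delta}F(\phi(\tau))\,d\tau .
\end{equation}

\smallskip
\noindent\textbf{Wave operators.}
Conversely, let $\phi^+\in H^s$ be given and fix a small $\delta>0$. For all large $T$ we have $\|e^{it\Delta}\phi^+\|_{Y([T,\infty))}\le\delta$. By Proposition \ref{strichartz}, \eqref{tame} and \eqref{lip}, the right side of \eqref{final} then defines a contraction on the closed ball of radius $2\delta$ in $Y([T,\infty))$. Its fixed point $\phi$ is a solution in $C([T,\infty);H^s)$, and
\[
\|\phi(t)-e^{it\Delta}\phi^+\|_{H^s}\lesssim\|\phi\|_{Y([t,\infty))}^3\longrightarrow0\qquad\text{as }t\to\infty .
\]
By global well-posedness from time $T$, it extends to a solution in $C(\R;H^s)$.

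Any two such solutions with asymptotic state $\phi^+$ satisfy \eqref{final}, and both lie in the ball above once $T$ is large enough. They therefore agree on $[T,\infty)$, and hence everywhere. So $\Omega^+$ exists on all of $H^s$. It is onto because every solution has an asymptotic state. This completes the proof of Theorem \ref{main}. \qed

\end{document}
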